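# Reflection of large sets, extendible cardinals and indescribability

Claude

*Autonomous unpublished manuscript*

## 0. Introduction

A set $S\subseteq P_\kappa\lambda$ is *large* if for every $\theta\ge\lambda$ it belongs to the projection of a normal measure on $P_\kappa\theta$. It *reflects* if its restriction to some $x\in P_\kappa\lambda$ is again large. We prove in ZFC that a supercompact cardinal is extendible if and only if every large set reflects. Iterating this reflection gives exactly the $C^{(n)}$-extendible cardinals, and hence Vopěnka's Principle. We also prove that in extender models, reflection for any suitably definable ideal is equivalent to $\Pi^m_n$-indescribability.

## 1. Results

Jensen [13] proved that in $L$ a regular uncountable cardinal is weakly compact if and only if all its stationary subsets reflect. Jech and Shelah [12] connected reflection with $\Pi^1_n$-indescribability in $L$, and Bagaria, Magidor and Sakai [5] characterized $\Pi^1_n$-indescribability in $L$ by iterated reflection. This was continued into the transfinite in [2], [8] and [3]. These characterizations concern second order indescribability and assume $V=L$. Zeman [19] proved Jensen's theorem for inaccessible cardinals in extender models. In ZFC alone, reflection does not imply indescribability [12], [10].

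We show that above a supercompact cardinal no inner model hypothesis is needed.

Let $\kappa$ be inaccessible and let $\lambda\ge\kappa$ be an ordinal. Throughout, $P_\kappa\lambda$ is the set of all $x\subseteq\lambda$ such that $|x|<\kappa$ and $\kappa_x=x\cap\kappa$ is an inaccessible cardinal. (Every normal measure concentrates on such $x$. All normal measures are fine and $\kappa$-complete.) Let $\lambda_x$ be the order type of $x$, and $\pi_x:x\to\lambda_x$ the order isomorphism. We write $y\prec x$ if $y\subseteq x$ and $|y|<\kappa_x$. The *restriction* of $S\subseteq P_\kappa\lambda$ to $x$ is
$$S/x=\{\pi_x[y]: y\in S,\ y\prec x\}\subseteq P_{\kappa_x}\lambda_x .$$

**Definition.** $S\subseteq P_\kappa\lambda$ is *large* if for every $\theta\ge\lambda$ there is a normal measure on $P_\kappa\theta$ that contains $\{x: x\cap\lambda\in S\}$. It *reflects* if $S/x$ is large for some $x\in P_\kappa\lambda$.

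Large sets are stationary, and they exist just when $\kappa$ is supercompact.

**Theorem A.** *For a supercompact cardinal $\kappa$ the following are equivalent:*

(a) *$\kappa$ is extendible.*

(b) *For every $\lambda\ge\kappa$, every large subset of $P_\kappa\lambda$ reflects.*

(c) *For arbitrarily large $\lambda$ there is a large $S\subseteq P_\kappa\lambda$ all of whose large subsets reflect.*

We iterate this notion in the manner of [5].

**Definition.** *1-large* means large. The *$n$-trace* of $T\subseteq P_\kappa\theta$ is
$$Tr_n(T)=\{x\in P_\kappa\theta: T/x\text{ is $n$-large}\}.$$
A set $S\subseteq P_\kappa\lambda$ is *$(n+1)$-large* if for every $\theta\ge\lambda$ the set $P_\kappa\theta$ is $n$-large, and for every $n$-large $T\subseteq P_\kappa\theta$ there is an $x\in Tr_n(T)$ with $x\cap\lambda\in S$.

Let $C^{(n)}$ be the class of all $\theta$ such that $V_\theta\prec_{\Sigma_n}V$. A cardinal $\kappa$ is *$C^{(n)}$-extendible* if its extendibility is witnessed by embeddings $j$ with $j(\kappa)\in C^{(n)}$. By [1], $C^{(1)}$-extendible is the same as extendible, and Vopěnka's Principle (as a schema) holds if and only if for every $n$ there is a $C^{(n)}$-extendible cardinal.

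**Theorem B.** *Let $n\ge1$. An inaccessible cardinal $\kappa$ is $C^{(n)}$-extendible if and only if $P_\kappa\kappa$ is $(n+1)$-large. Hence Vopěnka's Principle holds if and only if for every $n$ there is an $n$-large set.*

The closest earlier characterizations of these cardinals are those of Bagaria and Poveda [6], by small embeddings, and of Bagaria and Goldberg [4], by measures that concentrate on sets whose order type is a correct cardinal. Both refer to the classes $C^{(n)}$. The definition of $n$-large sets mentions no formulas, and correctness is derived from reflection. Other two-cardinal hierarchies of iterated reflection, with weaker base notions, are studied in [9].

The same method applies to indescribable cardinals. For inaccessible $\alpha$ and a higher order formula $\varphi$, let $\varphi(\alpha,Y)$ mean $\langle V_\alpha,\in\rangle\models\varphi(Y\cap V_\alpha)$. A set $A\subseteq\alpha$ is *$\Gamma$-describable* if there are $\varphi\in\Gamma$ and $Y\subseteq V_\alpha$ such that $\varphi(\alpha,Y)$ holds and $\varphi(\beta,Y)$ fails for every inaccessible $\beta\in A$. Otherwise $A$ is *$\Gamma$-indescribable*.

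**Definition.** Let $m,n\ge1$. A *$\Sigma^m_n$ system* assigns to each inaccessible $\alpha$ an ideal $I_\alpha$ on $\alpha$, possibly improper, so that

(i) every $\Sigma^m_n$-describable subset of $\alpha$ is in $I_\alpha$, and

(ii) a single $\Sigma^m_n$ formula expresses "$T\in I_\alpha$" over every such $V_\alpha$.

The $\Sigma^m_n$-describable sets themselves form a $\Sigma^m_n$ system, since there is a universal $\Sigma^m_n$ formula. The sets that are not ineffable form a $\Sigma^1_3$ system, since ineffable sets are $\Pi^1_2$-indescribable [7].

By an *extender model* we mean a fine structural model $L[E]$ with Jensen indexing, as in [18] and [17]. The facts that we use are listed in Section 4.

**Theorem C.** *Assume that $V$ is an extender model. Let $\langle I_\alpha\rangle$ be a $\Sigma^m_n$ system, let $\kappa$ be inaccessible, and let $S,A\subseteq\kappa$ with $S\notin I_\kappa$. The following are equivalent:*

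(a) *$A$ is $\Pi^m_n$-indescribable.*

(b) *For every $T\subseteq S$ with $T\notin I_\kappa$ there is an inaccessible $\alpha\in A$ such that $T\cap\alpha\notin I_\alpha$.*

So in an extender model, a $\Sigma^m_n$-indescribable cardinal reflects all its $\Sigma^m_n$-indescribable subsets just when it is $\Pi^m_n$-indescribable. An ineffable cardinal reflects all its ineffable subsets just when it is $\Pi^1_3$-indescribable.

Following [5], a subset $A$ of a limit ordinal $\alpha$ is *0-stationary* if it is unbounded. For $n>0$ it is *$n$-stationary* if for every $k<n$ and every $k$-stationary $T\subseteq\alpha$ there is a $\beta\in A$ such that $T\cap\beta$ is $k$-stationary in $\beta$. Thus 1-stationary means stationary.

**Theorem D.** *Assume that $V$ is an extender model, and let $n\ge1$. A subset of a regular uncountable cardinal $\kappa$ is $(n+1)$-stationary if and only if $\kappa$ is inaccessible and the set is $\Pi^1_n$-indescribable.*

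All four theorems rest on Lemma 2.1, which produces a set with a prescribed trace. Its self-referential definition is taken from Lemma 4.14 of [12]. Related arguments show that the club filter is complete analytic in $L$; see [11]. Comparison of witnesses was applied to indescribability in $L$ by Moschovakis [16]. What is new is that the construction needs only the reduction property, which for the Lévy classes is a theorem of ZFC.

Our results say nothing new about reflection at singular ordinals, which was also set aside in [12]. Theorem D treats only finite $n$, and we do not construct the square sequences of [8] and [3].

## 2. Proof of Theorem A

Let $\prec$ be a well founded transitive relation on a set $X$, and let $\hat x=\{y:y\prec x\}$. Suppose that $I_x$ is an ideal on $\hat x$, possibly improper, for each $x\in X$. For $S\subseteq X$ let
$$Tr(S)=\{x\in X: S\cap\hat x\notin I_x\}.$$
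A relation $R(x,T)$, where $x\in X$ and $T\subseteq\hat x$, *descends* if
$$R(x,T)\quad\text{implies}\quad\{y\prec x:\neg R(y,T\cap\hat y)\}\in I_x .$$

**Lemma 2.1.** *Let $B\subseteq X$, and let $P$ and $Q$ be descending relations such that*

(a) *$P(x,T)$ and $Q(x,T)$ never both hold;*

(b) *$P(x,T)$ implies $T\in I_x$, and $Q(x,T)$ implies $x\notin B$;*

(c) *if $T\in I_x$ or $x\notin B$, then $P(x,T)$ or $Q(x,T)$.*

*Then every $S\subseteq X$ has a subset $T$ such that $Tr(T)=Tr(S)\cap B$.*

*Proof.* Define $T$ by recursion on $\prec$:
$$x\in T\quad\text{iff}\quad x\in S\text{ and }P(x,T\cap\hat x).$$
Write $P_x$ and $Q_x$ for $P(x,T\cap\hat x)$ and $Q(x,T\cap\hat x)$.

If $P_x$ holds, then $P_y$ holds for $I_x$-almost all $y\prec x$, and so $(S-T)\cap\hat x\in I_x$. Also $T\cap\hat x\in I_x$ by (b). Hence
$$P_x\ \text{ implies }\ x\notin Tr(S).\tag{1}$$
If $Q_x$ holds, then $Q_y$ holds for almost all $y\prec x$, and by (a) no such $y$ is in $T$. Hence
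$$Q_x\ \text{ implies }\ x\notin Tr(T).\tag{2}$$

Let $x\in Tr(T)$. Then $x\in Tr(S)$, so both $P_x$ and $Q_x$ fail by (1) and (2). By (c), $x\in B$.

Conversely, let $x\in Tr(S)\cap B$. Then $P_x$ fails by (1), and $Q_x$ fails by (b). By (c), $T\cap\hat x\notin I_x$. ∎

A pair of properties $P_1,Q_1$ *reduces* the pair $P_0,Q_0$ if $P_1$ implies $P_0$, $Q_1$ implies $Q_0$, and exactly one of $P_1,Q_1$ holds whenever $P_0$ or $Q_0$ holds.

For the rest of this section $n\ge1$ is fixed. Theorem A uses only $n=1$.

**Lemma 2.2.** *Every pair of $\Sigma_{n+1}$ formulas is reduced by a pair of $\Sigma_{n+1}$ formulas.*

*Proof.* Let the formulas be $\exists u\,\sigma(u,z)$ and $\exists v\,\tau(v,z)$, where $\sigma$ and $\tau$ are $\Pi_n$. Take
$$\exists u\,\bigl(\sigma(u,z)\wedge\forall v\in V_{\operatorname{rank}u}\,\neg\tau(v,z)\bigr),\qquad
\exists v\,\bigl(\tau(v,z)\wedge\forall u\in V_{\operatorname{rank}v+1}\,\neg\sigma(u,z)\bigr).$$
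Comparing the least ranks of witnesses shows that this is a reduction. Both formulas are $\Sigma_{n+1}$, because "$w=V_\eta$" is $\Pi_1$ and $\Sigma_n$ is closed under bounded quantifiers. ∎

To apply Lemma 2.1 we describe large sets by embeddings. Recall from [1] that $C^{(n)}$ is a closed unbounded $\Pi_n$ class, and that $C^{(1)}$ consists of the uncountable $\theta$ with $|V_\theta|=\theta$.

**Definition 2.3.** Let $\kappa$ be inaccessible. An *$n$-embedding* (for $\kappa$) is an elementary $j:V_{\bar\theta}\to V_\theta$ such that $\bar\theta<\kappa<\theta$, both $\bar\theta$ and $\theta$ are in $C^{(n)}$, and $j$ maps its critical point to $\kappa$.

A set $S\subseteq P_\kappa\lambda$ is *$n$-correct* if for every $\theta\in C^{(n)}$ above $\lambda$ and every $a\in V_\theta$ there is an $n$-embedding $j$ into $V_\theta$ such that $a,\lambda\in\operatorname{ran}j$ and $\operatorname{ran}j\cap\lambda\in S$.

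We use the following theorem of Bagaria and Poveda [6].

**Fact 2.4.** *$\kappa$ is $C^{(n)}$-extendible if and only if for every $\theta\in C^{(n+1)}$ above $\kappa$ and every $a\in V_\theta$ there is an $(n+1)$-embedding into $V_\theta$ with $a$ in its range.*

For $Y\subseteq\lambda^{<\omega}$ and $x\in P_\kappa\lambda$ let $Y/x=\{\pi_x\circ s:s\in Y\cap x^{<\omega}\}$.

*Remarks.* Let $j:V_{\bar\theta}\to V_\theta$ be an $n$-embedding with critical point $\bar\kappa$.

1. A $\Pi_n$ formula holds of $z\in V_{\bar\theta}$ (in $V$) if and only if it holds of $j(z)$.

2. Consequently, if $1\le k\le n$ and $j(\eta)\in C^{(k)}$ is above $\kappa$, then $j\restriction V_\eta$ is a $k$-embedding into $V_{j(\eta)}$.

3. Let $\lambda=j(\bar\lambda)\ge\kappa$ and $x=\operatorname{ran}j\cap\lambda$. Then $x\in P_\kappa\lambda$, $\kappa_x=\bar\kappa$, $\lambda_x=\bar\lambda$ and $\pi_x^{-1}=j\restriction\bar\lambda$. If $Z=j(\bar Z)$ is a subset of $P_\kappa\lambda$ or of $\lambda^{<\omega}$, then $\bar Z=Z/x$, because $j(y)=j[y]$ whenever $|y|<\bar\kappa$.

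**Lemma 2.5.** (a) *The subsets of $P_\kappa\lambda$ that are not $n$-correct form an ideal.*

(b) *"$S$ is an $n$-correct subset of $P_\kappa\lambda$" is a $\Pi_{n+1}$ property of $\kappa,\lambda,S$.*

(c) *Let $\psi$ be $\Sigma_{n+1}$, $T\subseteq P_\kappa\lambda$ and $Y\subseteq\lambda^{<\omega}$. If $\psi(\kappa,\lambda,T,Y)$ holds, then*
$$\{x\in P_\kappa\lambda:\neg\psi(\kappa_x,\lambda_x,T/x,Y/x)\}$$
*is not $n$-correct.*

*Proof.* (a) Suppose that $\theta_i,a_i$ witness that $S_i$ is not $n$-correct, for $i=0,1$. Take $\theta\in C^{(n)}$ above both $\theta_i$, and let $a=\langle\theta_0,a_0,\theta_1,a_1\rangle$. If $j$ is an $n$-embedding into $V_\theta$ with $a,\lambda\in\operatorname{ran}j$, then by Remark 2 the set $\operatorname{ran}j\cap\lambda$ is in neither $S_0$ nor $S_1$.

(b) $S$ fails to be $n$-correct just when there are $\theta\in C^{(n)}$ above $\lambda$ and $a\in V_\theta$ such that every $j:V_{\bar\theta}\to V_\theta$ that meets all the other requirements of Definition 2.3 has $\bar\theta\notin C^{(n)}$. The quantifier on $j$ is bounded by $V_{\theta+\omega}$, and the other requirements are evaluated in that set. As "$\bar\theta\notin C^{(n)}$" is $\Sigma_n$, the whole statement is $\Sigma_{n+1}$.

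(c) Let $\psi$ be $\exists w\,\psi_0$, where $\psi_0$ is $\Pi_n$, and fix a witness $w$. Take $\theta\in C^{(n)}$ above $\lambda$ such that $a=\langle w,T,Y\rangle\in V_\theta$. If $j$ is an $n$-embedding into $V_\theta$ with $a,\lambda\in\operatorname{ran}j$, and $x=\operatorname{ran}j\cap\lambda$, then $\psi(\kappa_x,\lambda_x,T/x,Y/x)$ holds by Remarks 1 and 3. ∎

The next lemma is Magidor's argument from [15], relativized to a set.

**Lemma 2.6.** *A set $S\subseteq P_\kappa\lambda$ is large if and only if it is 1-correct.*

*Proof.* Let $S$ be large, let $\theta\in C^{(1)}$ be above $\lambda$, and let $a\in V_\theta$. A normal measure on $P_\kappa\theta$ gives $i:V\to M$ with critical point $\kappa$ such that $M^\theta\subseteq M$, $i(\kappa)>\theta$ and $i[\lambda]\in i(S)$. Since $|V_\theta|=\theta$, we have $V_\theta^M=V_\theta$ and $i\restriction V_\theta\in M$, and $\theta$ is in the class $C^{(1)}$ of $M$.

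So in $M$, the map $i\restriction V_\theta$ is a 1-embedding for $i(\kappa)$ into $V_{i(\theta)}$. Its range contains $i(a)$ and $i(\lambda)$, and meets $i(\lambda)$ in a member of $i(S)$. By elementarity, the required embedding exists in $V$.

Conversely, let $S$ be 1-correct and let $\eta\ge\lambda$. Take a 1-embedding $j:V_{\bar\theta}\to V_\theta$ that maps some $\bar\kappa,\bar\lambda,\bar\eta,\bar S$ to $\kappa,\lambda,\eta,S$ and has $j[\bar\lambda]\in S$. Then
$$U=\{Z\subseteq P_{\bar\kappa}\bar\eta: j[\bar\eta]\in j(Z)\}$$
is a normal measure that contains $\{z:z\cap\bar\lambda\in\bar S\}$. As $U\in V_{\bar\theta}$, its image $j(U)$ is a normal measure on $P_\kappa\eta$ that contains $\{z:z\cap\lambda\in S\}$. ∎

**Lemma 2.7.** *Let $\varphi$ be a $\Pi_{n+1}$ formula, let $Y\subseteq\lambda^{<\omega}$, and assume $\varphi(\kappa,Y)$. Every $n$-correct $S\subseteq P_\kappa\lambda$ has an $n$-correct subset $T$ such that for all $x\in P_\kappa\lambda$,*
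$$T/x\text{ is $n$-correct}\quad\text{iff}\quad S/x\text{ is $n$-correct and }\varphi(\kappa_x,Y/x).$$

*Proof.* Let $X=P_\kappa\lambda\cup\{\lambda\}$, where the extra point $\lambda$ has $\kappa_\lambda=\kappa$ and $\pi_\lambda$ the identity. The relation $\prec$ of Section 1 is transitive on $X$. It is well founded because $y\prec x$ implies $|y|<|x|$.

The map $y\mapsto\pi_x[y]$ is a bijection from $\hat x$ onto $P_{\kappa_x}\lambda_x$. Let $I_x$ consist of those $T\subseteq\hat x$ for which $T/x$ is not $n$-correct. This is an ideal by Lemma 2.5(a). Let $B=\{x\in X:\varphi(\kappa_x,Y/x)\}$.

Consider the following two properties of $\kappa',\lambda',T',Y'$:
$$T'\text{ is not an $n$-correct subset of }P_{\kappa'}\lambda';\qquad\neg\varphi(\kappa',Y').$$
Both are $\Sigma_{n+1}$, so they are reduced by $\Sigma_{n+1}$ formulas $P_1,Q_1$. Let $P(x,T)$ be $P_1(\kappa_x,\lambda_x,T/x,Y/x)$, and define $Q$ from $Q_1$ in the same way. Conditions (a)–(c) of Lemma 2.1 hold by the definition of reduction.

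If $y\prec x$ and $z=\pi_x[y]$, then
$$\kappa_z=\kappa_y,\qquad\lambda_z=\lambda_y,\qquad(T/x)/z=T/y,\qquad(Y/x)/z=Y/y,$$
where the left sides are computed in $P_{\kappa_x}\lambda_x$. So Lemma 2.5(c), applied to $\kappa_x$ and $\lambda_x$, shows that $P$ and $Q$ descend.

Lemma 2.1 gives $T\subseteq S$ with $Tr(T)=Tr(S)\cap B$. At points $x\in P_\kappa\lambda$ this is the stated equivalence. At the point $\lambda$ it says that $T$ is $n$-correct. ∎

**Lemma 2.8.** *Let $\kappa<\theta\le\lambda$, $\theta\in C^{(n+1)}$ and $a\in V_\theta$. Every $n$-correct $S\subseteq P_\kappa\lambda$ has an $n$-correct subset $T$ with the following property. Whenever $x\in P_\kappa\lambda$ and $T/x$ is $n$-correct, there is an $(n+1)$-embedding $j$ into $V_\theta$ such that $a\in\operatorname{ran}j$ and $\operatorname{ran}j\cap\theta=x\cap\theta$.*

*Proof.* Fix a bijection $b:\theta\to V_\theta$ with $b(0)=\kappa$ and $b(1)=\{a\}$. Let $Y\subseteq\theta^{<\omega}$ be the *diagram* of $b$, that is, the set of all $\langle\ulcorner\chi\urcorner,\xi_1,\dots,\xi_k\rangle$ such that
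$$\langle V_\theta,\in,b\rangle\models\chi(b(\xi_1),\dots,b(\xi_k)).$$
Let $\varphi(\kappa',Y')$ be the following statement:

> The supremum $\theta'$ of the ordinals that occur in $Y'$ is in $C^{(n+1)}$, and $Y'$ is the diagram of a bijection $b':\theta'\to V_{\theta'}$ with $b'(0)=\kappa'$.

The first clause is $\Pi_{n+1}$, and the second is evaluated in $V_{\theta'+\omega}$. So $\varphi$ is $\Pi_{n+1}$, and $\varphi(\kappa,Y)$ holds. Let $T$ be given by Lemma 2.7.

Suppose that $T/x$ is $n$-correct. Then $\varphi(\kappa_x,Y/x)$ holds, and so $Y/x$ is the diagram of some $\bar b:\bar\theta\to V_{\bar\theta}$ with $\bar\theta\in C^{(n+1)}$ and $\bar b(0)=\kappa_x$. The ordinals that occur in $Y/x$ are those in $\pi_x[x\cap\theta]$. Hence $\bar\theta$ is the order type of $x\cap\theta$, and $\bar\theta<\kappa$. By the definition of $Y/x$, the map
$$j=b\circ\pi_x^{-1}\circ\bar b^{-1}:\langle V_{\bar\theta},\in,\bar b\rangle\to\langle V_\theta,\in,b\rangle$$
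is elementary.

For $\xi<\bar\theta$ we have $b(j(\xi))=j(\bar b(\xi))=b(\pi_x^{-1}(\xi))$, and so $j(\xi)=\pi_x^{-1}(\xi)$. It follows that $\operatorname{ran}j\cap\theta=x\cap\theta$ and that $j$ is the identity on $\kappa_x$. Finally, $j(\kappa_x)=b(0)=\kappa$ and $j(\bar b(1))=\{a\}$. Thus $j$ is as required. ∎

We can now prove Theorem A. By Lemma 2.6 we may read "large" for "1-correct".

Assume (a), and let $S\subseteq P_\kappa\lambda$ be large. By Fact 2.4 there is a 2-embedding $j$ with $\lambda,S\in\operatorname{ran}j$. Let $x=\operatorname{ran}j\cap\lambda$. Largeness is $\Pi_2$, so $S/x$ is large by Remarks 1 and 3. This proves (b).

If (b) holds, then (c) holds with $S=P_\kappa\lambda$, which is large because $\kappa$ is supercompact.

Assume (c). Let $\theta\in C^{(2)}$ be above $\kappa$, and let $a\in V_\theta$. Choose $\lambda\ge\theta$ and $S$ as in (c), and let $T\subseteq S$ be given by Lemma 2.8. Since $T$ is large, it reflects at some $x$. Hence there is a 2-embedding into $V_\theta$ with $a$ in its range. By Fact 2.4, $\kappa$ is extendible. ∎

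## 3. Proof of Theorem B

**Lemma 3.1.** *For each $n\ge1$, a set is $n$-large if and only if it is $n$-correct.*

*Proof.* The case $n=1$ is Lemma 2.6. Assume the statement for $n$, for all $\kappa$ and $\lambda$, and let $S\subseteq P_\kappa\lambda$.

Suppose first that $S$ is $(n+1)$-correct, and let $\theta\ge\lambda$. Given $\eta\in C^{(n)}$ above $\theta$ and $a\in V_\eta$, take an $(n+1)$-embedding with $\theta,\eta,a$ in its range. By Remark 2 it restricts to an $n$-embedding into $V_\eta$ with $\theta$ and $a$ in its range. So $P_\kappa\theta$ is $n$-correct, and hence $n$-large.

Now let $T\subseteq P_\kappa\theta$ be $n$-large. Take an $(n+1)$-embedding $j$ with $\lambda,\theta,T\in\operatorname{ran}j$ and $\operatorname{ran}j\cap\lambda\in S$, and let $x=\operatorname{ran}j\cap\theta$. The set $T$ is $n$-correct, which is a $\Pi_{n+1}$ property, so $T/x$ is $n$-correct by Remarks 1 and 3. Thus $x\in Tr_n(T)$ and $x\cap\lambda\in S$. This shows that $S$ is $(n+1)$-large.

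Conversely, suppose that $S$ is $(n+1)$-large. Let $\theta\in C^{(n+1)}$ be above $\lambda$, and let $a\in V_\theta$. The set $P_\kappa\theta$ is $n$-large, and hence $n$-correct. Apply Lemma 2.8 to it, with the parameter $\langle a,\lambda\rangle$, to get an $n$-large set $T\subseteq P_\kappa\theta$.

There is an $x\in Tr_n(T)$ with $x\cap\lambda\in S$. As $T/x$ is $n$-correct, there is an $(n+1)$-embedding $j$ into $V_\theta$ such that $a,\lambda\in\operatorname{ran}j$ and $\operatorname{ran}j\cap\lambda=x\cap\lambda\in S$. So $S$ is $(n+1)$-correct. ∎

By Fact 2.4, $\kappa$ is $C^{(n)}$-extendible if and only if $P_\kappa\kappa$ is $(n+1)$-correct. Together with Lemma 3.1 this gives the first statement of Theorem B.

If some $S\subseteq P_\kappa\lambda$ is $n$-correct, then so is $P_\kappa\kappa$, by Remark 2. The second statement now follows from the characterization of Vopěnka's Principle in [1]. ∎

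## 4. Proof of Theorems C and D

In this section $V=L[E]$ is an extender model, and a *level* is an initial segment of $L[E]$. We use the following facts.

(E1) GCH holds, and $J^E_\lambda$ has universe $H_\lambda$ for every uncountable cardinal $\lambda$. The levels $N$ with $\lambda\in N$ and $\rho_\omega(N)=\lambda$ have heights cofinal in $\lambda^+$. There is a well ordering $<_E$ of $V$ such that every level is an initial segment of $<_E$, and the restriction of $<_E$ to a level is uniformly definable over it [18].

(E2) (Condensation [18].) Let $\lambda$ be regular and uncountable, and let $N$ be a level with $\rho_\omega(N)=\lambda$. Let $\pi:\bar N\to N$ be elementary, where $\bar N$ is transitive and $\pi$ maps its critical point $\beta$ to $\lambda$. If $E_\beta=\emptyset$, then $\bar N$ is a level. Otherwise $\bar N$ is an initial segment of $\operatorname{Ult}(J^E_\beta,E_\beta)$.

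(E3) $\square_\mu$ holds for every singular cardinal $\mu$ [17]. An inaccessible cardinal all of whose stationary subsets reflect is weakly compact [19].

Let $\lambda$ be regular and uncountable. For infinite $\beta<\lambda$, let $F_\beta$ be the set of all initial segments of size $|\beta|$ of $L[E]$ if $E_\beta=\emptyset$, and of $\operatorname{Ult}(J^E_\beta,E_\beta)$ otherwise. Of any two members of $F_\beta$, one is an initial segment of the other. The sequence $\langle F_\beta:\beta<\lambda\rangle$ is definable over $J^E_\lambda$.

Let $N$ be a transitive structure for the language of levels, with $|N|=\lambda\in N$. Call $N$ *$\lambda$-good* if it is the union of a continuous increasing chain $\langle N_\beta:\beta<\lambda\rangle$ of sets of size less than $\lambda$ such that, for a club of $\beta$, we have $N_\beta\prec N$, $N_\beta\cap\lambda=\beta$, and the transitive collapse of $N_\beta$ is in $F_\beta$. The following argument comes from [14].

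**Lemma 4.1.** *Every $\lambda$-good structure is a level, and the union of the $\lambda$-good structures is $H_{\lambda^+}$.*

*Proof.* By (E2), every level $N$ with $\lambda\in N$ and $\rho_\omega(N)=\lambda$ is good. With (E1) this gives the second statement.

Let $N$ be good, and let $N'$ be a good level of greater height. Take an elementary submodel $Z$ of a large $H_\chi$ such that $|Z|<\lambda$, $Z\cap\lambda=\beta\in\lambda$, and $Z$ contains $N$, $N'$ and their witnessing chains and clubs. Then $Z\cap N=N_\beta$ and $Z\cap N'=N'_\beta$, so the collapse of $Z$ sends $N$ and $N'$ to members of $F_\beta$. The first of these has smaller height, and is therefore an initial segment of the second. By elementarity, $N$ is an initial segment of $N'$. ∎

**Lemma 4.2.** *Let $m,n\ge1$. For every pair of $\Sigma^m_n$ formulas whose free variables range over subsets of $V_\alpha$, there is a pair of $\Sigma^m_n$ formulas, with the additional parameter $E\restriction\alpha$, that reduces it at every inaccessible $\alpha$.*

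*Proof.* Let $\lambda=\alpha^{+(m-1)}$ and $H=H_{\lambda^+}$. By GCH, $|V_{\alpha+m-1}|=\lambda$. We code the members of $H$ by well founded extensional relations on $V_{\alpha+m-1}$, and note that well foundedness is expressed by quantifiers of lower type. This gives the usual translation, uniform in $\alpha$, between $\Sigma^m_n$ formulas over $V_\alpha$ and $\Sigma_n$ formulas over $\langle H,\in\rangle$ with the parameters $\alpha$ and $H_\lambda$.

By Lemma 4.1 and induction on $k$, the structure $J^E_{\alpha^{+k}}$ is definable over $\langle H_{\alpha^{+k}},\in,E\restriction\alpha\rangle$, uniformly in $\alpha$. Hence "$N$ is $\lambda$-good" is $\Sigma_1$ over $H$ in the parameters $H_\lambda$ and $E\restriction\alpha$.

Write the translations of the two given formulas as $\exists u\,\sigma(u)$ and $\exists v\,\tau(v)$, where $\sigma$ and $\tau$ are $\Pi_{n-1}$. Consider the statements

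> there are a $\lambda$-good $N$ and $u\in N$ such that $\sigma(u)$ holds and $\tau(v)$ fails for all $v\in N$ with $v<_Eu$;

> there are a $\lambda$-good $N$ and $v\in N$ such that $\tau(v)$ holds and $\sigma(u)$ fails for all $u\in N$ with $u\le_Ev$.

Here $<_E$ is computed in $N$. Since $H$ satisfies Collection, both statements are $\Sigma_n$ over $H$. By Lemma 4.1 and (E1) they compare the $<_E$-least witnesses, and so they reduce the given pair. ∎

*Proof of Theorem C.* Assume (a). If $T\notin I_\kappa$, then this is a $\Pi^m_n$ statement about $T$, and so it holds of $T\cap\alpha$ at some inaccessible $\alpha\in A$.

Assume that (a) fails. Fix a $\Pi^m_n$ formula $\varphi$ and $Y\subseteq V_\kappa$ such that $\varphi(\kappa,Y)$ holds and $\varphi(\alpha,Y)$ fails for every inaccessible $\alpha\in A$. Let $X$ be the set of inaccessible $\alpha\le\kappa$, with its usual order and with the ideals $I_\alpha$ restricted to $X$. Note that $\alpha-X\in I_\alpha$ by (i). Let $B=\{\alpha\in X:\varphi(\alpha,Y)\}$.

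By Lemma 4.2, the properties "$T\in I_\alpha$" and $\neg\varphi(\alpha,Y)$ are reduced by $\Sigma^m_n$ properties $P(\alpha,T)$ and $Q(\alpha,T)$ with the parameters $Y\cap V_\alpha$ and $E\restriction\alpha$. They descend by (i). Lemma 2.1 gives a set $T\subseteq S\cap X$ such that for all $\alpha\in X$,
$$T\cap\alpha\notin I_\alpha\quad\text{iff}\quad S\cap\alpha\notin I_\alpha\text{ and }\varphi(\alpha,Y).$$
Thus $T\notin I_\kappa$, while $T\cap\alpha\in I_\alpha$ for every inaccessible $\alpha\in A$. So (b) fails. ∎

*Proof of Theorem D.* By induction on $k\ge1$, the property "$T$ is $k$-stationary" is $\Pi^1_k$. Therefore every $\Pi^1_n$-indescribable set is $(n+1)$-stationary.

We prove the converse by induction on $n$, for all $\kappa$ at once. At stage $n$ we may use:

$(*)$ A set of inaccessibles below an inaccessible $\alpha$ is $n$-stationary in $\alpha$ if and only if it is $\Sigma^1_n$-indescribable.

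For $n=1$ this holds because a $\Sigma^1_1$ statement true at $\alpha$ is true on a club below $\alpha$, and the unboundedness of a club is first order. For $n>1$ it follows from the induction hypothesis, because $\Sigma^1_n$-indescribability is the same as $\Pi^1_{n-1}$-indescribability.

Let $A\subseteq\kappa$ be $(n+1)$-stationary. Then every stationary subset of $\kappa$ reflects. So $\kappa$ is not the successor of a regular cardinal $\mu$, since the ordinals of cofinality $\mu$ would not reflect. By (E3) it is not the successor of a singular cardinal either. Hence $\kappa$ is inaccessible by GCH, and weakly compact by (E3).

Let $S$ be the set of inaccessibles below $\kappa$. It is $\Sigma^1_n$-indescribable: for $n=1$ because $\kappa$ is Mahlo, and for $n>1$ by the induction hypothesis, since $A$ is $n$-stationary.

Let $T\subseteq S$ be $\Sigma^1_n$-indescribable. By $(*)$ it is $n$-stationary, so $T\cap\alpha$ is $n$-stationary in some $\alpha\in A$. In particular the inaccessibles are stationary in $\alpha$, and so $\alpha$ is inaccessible. By $(*)$ again, $T\cap\alpha$ is $\Sigma^1_n$-indescribable. Theorem C, applied to the system of $\Sigma^1_n$-describable sets, now shows that $A$ is $\Pi^1_n$-indescribable. ∎

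*Remark.* Some hypothesis on $V$ is needed in Theorem C. In the model of [12], if $\kappa$ is exactly 2-Mahlo, then every stationary set of inaccessible non-Mahlo cardinals below $\kappa$ reflects, although $\kappa$ is not weakly compact. Theorems A and B show that no such separation is possible for large sets.
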